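\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Boundedness without entropy]{Boundedness without entropy: \\
cross-diffusion systems with no weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that uniform parabolicity and uniform bounds do not imply the global
existence of weak solutions to cross-diffusion systems, even in one space dimension
and for smooth data. A uniformly parabolic system with smooth coefficients and an
invariant cube is constructed, together with a bounded solution that is unique as
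long as it exists and has no limit in the sense of distributions at a finite time.
Global weak solutions also fail to exist for parabolic population models
derived from random walks on a lattice, with or without volume filling.
The proofs combine an explicit cascade of Fourier modes with a uniqueness principle
that needs no entropy. Furthermore, the known restriction on the coefficients of the
two-species population model with superlinear transition rates is proved to be sharp.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{sec.intro}

The diffusion of several interacting species is commonly described by the system
\begin{equation}\label{1.eq}
  \pa_t u-\diver(A(u)\na u)=0\quad\mbox{in }\Omega,\ t>0,
\end{equation}
for the densities $u=(u_1,\ldots,u_n)$, together with the conditions
\begin{equation}\label{1.bic}
  (A(u)\na u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\qquad
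  u(0)=u^0\quad\mbox{in }\Omega.
\end{equation}
The system is {\em parabolic} (in the sense of Petrovskii) if all eigenvalues of
$A(u)$ have positive real part. In this case, smooth data generate a unique classical
solution for a short time \cite{Ama90}. Global weak solutions for large data are
usually obtained from an {\em entropy}, that is, a convex function $h$ for which
$D^2h(u)A(u)$ is positive definite. J\"ungel's boundedness-by-entropy principle
\cite{Jue15} turns such a function into gradient estimates, pointwise bounds, and an
existence theorem.

Many parabolic models have no known entropy, although their solutions are bounded
for elementary reasons. This raises the question whether the entropy is only a tool
of the proof:
\begin{quote}
Does a parabolic cross-diffusion system whose solutions are a priori bounded
possess global weak solutions?
\end{quote}
We show that the answer is negative. This remains so within the class of lattice
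population models, whose entropy structure was left open in
\cite[Section 6, (v)]{Jue15}.

Throughout, $\Omega=(0,\pi)^d$ with arbitrary $d\ge1$, and
$\Omega_T=\Omega\times(0,T)$. For bounded $A$, we call $u$ a {\em weak solution} on
$(0,T)$ if $u\in L^1(0,T;W^{1,1}(\Omega))$ and
$$
  \int_{\Omega_T}\big(-u\cdot\pa_t\phi+\na\phi:A(u)\na u\big)dxdt
  =\int_\Omega u^0\cdot\phi(0)dx
$$
for all $\phi\in C^\infty(\overline\Omega\times[0,T];\R^n)$ vanishing near $t=T$.
This class contains the $L^2(0,T;H^1(\Omega))$ solutions of \cite[Theorem 1]{Jue15}.
If $A=D\Phi$, we call $u$ a {\em distributional solution} to $\pa_tu=\Delta\Phi(u)$
if $u,\Phi(u)\in L^1(\Omega_T)$ and
\begin{equation}\label{1.dist}
  -\int_{\Omega_T}\big(u\cdot\pa_t\phi+\Phi(u)\cdot\Delta\phi\big)dxdt
  =\int_\Omega u^0\cdot\phi(0)dx
\end{equation}
for all such $\phi$ with $\na\phi\cdot\nu=0$ on $\pa\Omega$.

\subsection{Idea of the construction}

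To prove nonexistence, one needs a classical solution whose gradient is not
integrable up to some time $T_*$, and one has to show that every weak solution
coincides with it before $T_*$.

The classical solution will be a relay of Fourier modes. For a time of order $j^{-2}$,
it oscillates in space like $\cos(jx_1)$, with an amplitude independent of $j$.
Then $j$ is replaced by $j+1$. An autonomous system can perform this step because
of the invertible recursion
\begin{equation}\label{1.cheb}
  \cos((j+2)x_1)=2\cos x_1\cos((j+1)x_1)-\cos(jx_1).
\end{equation}
The total time $\sum_jj^{-2}$ is finite, while the integral of the gradient behaves
like $\sum_jj\cdot j^{-2}=\infty$.

The main difficulty is uniqueness. Weak-strong uniqueness is normally derived from a
relative entropy or from the monotonicity of $\Phi$, and either property would
rule out the relay. We require instead that $\Phi$ be monotone only
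{\em at the values $\bar u$ of the classical solution}:
\begin{equation}\label{1.mon}
  (u-\bar u)\cdot H(\bar u)\big(\Phi(u)-\Phi(\bar u)\big)\ge|u-\bar u|^2
  \quad\mbox{for all }u,
\end{equation}
with a symmetric positive definite matrix $H(\bar u)$ that depends on $\bar u$.
This gives an $H^{-1}$ estimate for $u-\bar u$, but no gradient estimate.
We verify a version of \eqref{1.mon} along the relay and then extend $\Phi$ to the
whole state space, preserving both \eqref{1.mon} and parabolicity.

\subsection{An illustrative example}

The following computation shows why \eqref{1.mon} is compatible with undamped
oscillations. For periodic functions $\gamma(t)$ and $B(t)$, the scalar functions
$$
  Z=\gamma(t)\cos x,\qquad V=B(t)-\gamma'(t)\cos x
$$
satisfy $\pa_tZ=\pa_x^2V$. If $\langle\cdot\rangle$ is the space-time average, then
for all constants $Z_0$, $V_0$,
$$
  \big\langle(Z-Z_0)(V-V_0)\big\rangle=(\langle Z\rangle-Z_0)(\langle V\rangle-V_0).
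$$
Thus, strict monotonicity is impossible at the mean value. However, let $0\le\gamma\le1$
equal one on some interval, and let $B$ be a tall bump supported there, with maximum
at $t_0$. Then $Z$ and $V$ both attain their maxima $Z_0$ and $V_0$ at $(0,t_0)$, and
$(Z-Z_0)(V-V_0)\ge0$ everywhere. In our system, every state of the relay is such
a common maximum for a suitable linear combination of the components, in the
high-frequency limit.

\subsection{State of the art}

Amann's solutions can be continued as long as suitable H\"older norms stay bounded
\cite{Ama89}. Solutions with smooth data may lose continuity in three dimensions
\cite{StJo95} and in two dimensions \cite{Moo17}, and parabolic systems may have
nowhere smooth weak solutions \cite{MRS05}. These examples concern regularity:
the singular functions are themselves weak solutions. We know of no earlier example
of a uniformly parabolic system \eqref{1.eq} with smooth coefficients and bounded
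solutions for which weak solutions cease to exist.

For the model of Shigesada, Kawasaki, and Teramoto, global weak solutions were found
in \cite{ChJu04} for two species. For more species, one assumes detailed balance or
weak cross diffusion \cite{CDJ18,LeMo17}, or one of the later conditions in
\cite{CJW23,DuHu26}. Each of these provides an entropy. The gap between parabolicity
and entropy also appears in recent multiphase models: the system in \cite{JRX26} is
parabolic for general drag coefficients, but global weak solutions are obtained for
nearly equal ones.

For two species and the transition rates
\begin{equation}\label{1.pp}
  p_i(u)=\alpha_{i0}+\alpha_{i1}u_1^s+\alpha_{i2}u_2^s,\quad i=1,2,
\end{equation}
the system $\pa_tu_i=\Delta(u_ip_i(u))$ has global solutions with
$u_i^s\in L^2_{\rm loc}(0,\infty;H^1(\Omega))$ if $1<s<4$ and
$(1-1/s)\alpha_{12}\alpha_{21}\le\alpha_{11}\alpha_{22}$ \cite[Theorem 3]{Jue15}.
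The existence theory was extended in \cite{DLMT15} to $s>1$ and
\begin{equation}\label{1.cond}
  (s-1)^2\alpha_{12}\alpha_{21}\le(s+1)^2\alpha_{11}\alpha_{22}.
\end{equation}
It was asked in \cite{Jue15} whether another entropy removes all restrictions on the
coefficients. If \eqref{1.cond} fails, $A(u)$ has a negative eigenvalue at some states.
This alone does not decide the existence question, since forward-backward equations
can have many nonsmooth solutions \cite{Hol83}.

Several of our ingredients have classical origins. Relays of Fourier modes were used
by Pli\'s \cite{Pli63} and Miller \cite{Mil74} to disprove unique continuation.
Defining the coefficients along a prescribed solution is common in counterexamples
to regularity \cite{Moo17,StJo95}. The maps $\mathrm{id}+rF$ in Lemma \ref{lem.ext}
come from Minty's theory of monotone operators \cite{Min62}. The $H^{-1}$ estimates
are variants of the duality method \cite{PiSc97}, which was applied to stability
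questions for cross diffusion in \cite{BMM21}.

\subsection{Main results}

Our first theorem answers the question stated above.

\begin{theorem}[General nonexistence result]\label{thm.gen}
Let $n\ge17$. There exist a bounded function $A\in C^\infty(\R^n;\R^{n\times n})$, a time
$T_*\in(0,\infty)$, and a solution
$\bar u\in C^\infty(\overline\Omega\times[0,T_*);[\frac14,\frac34]^n)$ to
\eqref{1.eq}-\eqref{1.bic} with the following properties.
\begin{enumerate}[\rm (i)]
\item For all $u\in\R^n$, the eigenvalues of $A(u)$ have real part at least $1/2$.
\item Every weak solution in $L^2(0,T;H^1(\Omega))$ with initial values in $[0,1]^n$
remains in $[0,1]^n$.
\item Every weak solution on $(0,T)$ with $u^0=\bar u(0)$ equals $\bar u$ for
$t<\min\{T,T_*\}$. If $T\ge T_*$, there is no such weak solution.
\item The functions $\bar u(t)$ have no limit in the sense of distributions as
$t\to T_*$.
\end{enumerate}
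\end{theorem}

By (iv), the problem cannot be repaired by a weaker notion of solution, as long as
this notion agrees with the classical one before $T_*$ and retains weak continuity
in time.

Next, we consider the $n$-species version of the lattice models of
\cite[Appendix B]{Jue15},
\begin{equation}\label{1.lat}
  \pa_tu_i=\diver\big(q(1-\rho)\na(u_ip_i(u))-u_ip_i(u)\na q(1-\rho)\big),
  \qquad\rho=\sum_{j=1}^nu_j,
\end{equation}
on the simplex $D=\{u\in(0,1)^n:\rho<1\}$. Here, $p_i$ is the rate at which species $i$
leaves a cell, and $q$ describes volume filling. The choice $q=1$ is allowed.

\begin{theorem}[Population models]\label{thm.lat}
Let $n\ge14$, $u^*\in D$, and $0<\delta<1/2$. Let $P,q\in C^\infty([0,1])$ be
nondecreasing with $P>0$ on $[0,1]$ and $q>0$ on $(0,1]$. Then there exist
$\eta_i\in C_c^\infty(D\cap B_\delta(u^*))$ with $|\eta_i|\le\delta$ such that, for
$$
  p_i(u)=P(\rho)(1+\eta_i(u)),\quad i=1,\ldots,n,
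$$
the following statements hold.
\begin{enumerate}[\rm (i)]
\item The eigenvalues of the diffusion matrix of \eqref{1.lat} have real part at least
$\frac12P(\rho)q(1-\rho)$.
\item There exist $T_*\in(0,\infty)$ and $u^0\in C^\infty(\overline\Omega;D)$ such that
\eqref{1.lat}, \eqref{1.bic} has a smooth solution on $[0,T_*)$ with values in a
compact subset of $D$, but no weak solution on $(0,T_*)$ with values in $\overline D$.
\end{enumerate}
Moreover, $|\na\eta_i|\le C_*$, where $C_*$ depends only on $n$ and $u^*$.
\end{theorem}

If $P'(\rho^*)>2C_*P(\rho^*)$ at $\rho^*=\sum_iu_i^*$ and $\delta$ is small, each $p_i$ is
nondecreasing in every variable. Hence, the theorem includes purely competitive models.

The rates in Theorem \ref{thm.lat} are built for the purpose. Our last result concerns
the given model \eqref{1.pp} and is proved by a different argument.

\begin{theorem}[Sharp condition for two species]\label{thm.two}
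Let $s>1$ and $\alpha_{ij}>0$, let $p_i$ be given by \eqref{1.pp}, and suppose that
\eqref{1.cond} fails. Then there exists $u^0\in C^0(\overline\Omega;(0,\infty)^2)$ such that,
for every $T>0$, the system $\pa_tu_i=\Delta(u_ip_i(u))$ has no nonnegative distributional
solution with initial datum $u^0$ and $u_1^s,u_2^s\in L^2(0,T;H^1(\Omega))$.
\end{theorem}

We do not settle the existence problem for linear transition rates with three or more
species; see Section \ref{sec.open}.

Section \ref{sec.mon} contains the uniqueness and extension lemmas, and the relay is
constructed in Section \ref{sec.casc}. The three theorems are proved in Sections
\ref{sec.thm1}-\ref{sec.thm3}. Section \ref{sec.open} collects consequences and
remaining questions, and the appendix recalls an $H^{-1}$ inequality.
We denote by $(e_k)$ the orthonormal basis of $L^2(\Omega)$ formed by products of
cosines, with $-\Delta e_k=\lambda_ke_k$, and by $f_k=\int_\Omega fe_kdx$ the Fourier
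coefficients of $f$. The set of symmetric positive definite $m\times m$ matrices
is $S_m^+$.


\section{Monotonicity at a point}\label{sec.mon}

\subsection{Uniqueness}

\begin{lemma}[Weak-strong uniqueness]\label{lem.uni}
Let $\Phi(u)=u+N(u)$ with $N\in C_c^\infty(\R^m;\R^m)$, and let
$\bar u\in C^\infty(\overline\Omega\times[0,T])$ be a distributional solution to
$\pa_tu=\Delta\Phi(u)$. Suppose that $H\in C^1(\overline\Omega\times[0,T];S_m^+)$ satisfies
$$
  (u-\bar u)\cdot H\big(\Phi(u)-\Phi(\bar u)\big)\ge|u-\bar u|^2
  \quad\mbox{in }\Omega_T\mbox{ for all }u\in\R^m.
$$
Then $\bar u$ is the only distributional solution on $(0,T)$ with initial datum $\bar u(0)$.
\end{lemma}

\begin{proof}
Let $u$ be another solution, and set $v=u-\bar u$ and
$f=N(u)-N(\bar u)\in L^\infty(\Omega_T)$. Then $v_k'=-\lambda_k(v_k+f_k)$ and $v_k(0)=0$.
Young's inequality for convolutions gives $\|v_k\|_{L^2(0,T)}\le\|f_k\|_{L^2(0,T)}$,
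so $v\in L^2(\Omega_T)$. The function $g=\Phi(u)-\Phi(\bar u)$ satisfies $|g|\le C|v|$.
For $w(t)=\int_0^tg(t')dt'$, we have
$$
  \pa_tw=g,\qquad v_k=-\lambda_kw_k,\qquad w(0)=0.
$$
Hence, the partial Fourier sums of $w$ converge in $C^0([0,T];H^1(\Omega))$, and their
time derivatives and Laplacians converge in $L^2(\Omega_T)$ to $g$ and $v$.
Integrating by parts for these sums and passing to the limit, we obtain
\begin{align*}
  \frac12\frac{d}{dt}\sum_{j=1}^d\int_\Omega\pa_jw\cdot H\pa_jw\,dx
  &=-\int_\Omega g\cdot Hv\,dx+\sum_{j=1}^d\int_\Omega
  \Big(\frac12\pa_jw\cdot(\pa_tH)\pa_jw-g\cdot(\pa_jH)\pa_jw\Big)dx \\
  &\le-\|v\|_{L^2}^2+C\|v\|_{L^2}\|\na w\|_{L^2}+C\|\na w\|_{L^2}^2
  \le C\|\na w\|_{L^2}^2.
\end{align*}
By Gronwall's lemma, $\na w=0$, and therefore $v=0$.
\end{proof}

\subsection{Extension}

The next lemma shows that monotonicity has to be checked only along the states that we
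wish to realize. The price is one additional species, which is constant on these states.

\begin{lemma}[Parabolic extension]\label{lem.ext}
Let $\M$ be a smooth manifold, $\Sigma\subset\M$ be compact, and
$Z,V\in C^\infty(\M;\R^m)$. Suppose that for every $y_0\in\Sigma$, there exists
$H\in S_m^+$ such that
\begin{align}
  (Z(y)-Z(y_0))\cdot H(V(y)-V(y_0))>0&\quad\mbox{for all }y\in\Sigma\setminus\{y_0\},
  \label{2.a} \\
  dZ(\xi)\cdot H\,dV(\xi)>0&\quad\mbox{for all }\xi\in T_{y_0}\M\setminus\{0\}.
  \label{2.b}
\end{align}
Then there exist a neighborhood $\UU$ of $\Sigma$ on which $Z$ is an embedding,
a number $\kappa>0$, and functions $N_0\in C_c^\infty(\R^{m+1};\R^{m+1})$ and
$\widehat H\in C^\infty(\UU;S_{m+1}^+)$ such that $\Phi_0(u)=\kappa u+N_0(u)$ has the
following properties.
\begin{enumerate}[\rm (i)]
\item $\Phi_0(Z(y),0)=(V(y),1)$ for all $y\in\UU$.
\item For all $u\in\R^{m+1}$, the eigenvalues of $D\Phi_0(u)$ have real part at least
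$\kappa/2$.
\item If $y\in\UU$ and $\bar u=(Z(y),0)$, then
$(u-\bar u)\cdot\widehat H(y)(\Phi_0(u)-\Phi_0(\bar u))\ge|u-\bar u|^2$ for all
$u\in\R^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: Extension to a neighborhood.}
By \eqref{2.a} and \eqref{2.b}, $Z$ is injective on $\Sigma$ and an immersion at each
point of $\Sigma$. Thus, it embeds a neighborhood of $\Sigma$. After shrinking $\M$,
we may assume that $\M$ is a submanifold of $\R^m$, that $Z$ is the inclusion, and that
$V$ is defined and smooth in a neighborhood of $\Sigma$ in $\R^m$.

A matrix $H$ that is admissible at $y_0$ is admissible at all $y_1\in\Sigma$ close
to $y_0$. This is clear for \eqref{2.b}. By \eqref{2.b} and Taylor's formula,
$(y-y_1)\cdot H(V(y)-V(y_1))>0$ for all distinct $y,y_1$ in an open neighborhood
of $y_0$ in $\M$. The remaining points $y\in\Sigma$ form a compact set, on which
\eqref{2.a} persists by continuity. Both conditions are convex in $H$. Therefore, a
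partition of unity provides a smooth function $H$ with values in $S_m^+$, defined near
$\Sigma$ in $\R^m$, such that $H(y_0)$ is admissible at every $y_0\in\Sigma$.

The function $G=\frac12\operatorname{dist}(\cdot,\M)^2$ is smooth near $\Sigma$. On $\M$, its
gradient vanishes and its Hessian is the projection onto the normal space. Set
$\widetilde V=V+KH^{-1}\na G$. Then $\widetilde V=V$ on $\M$, and
$$
  HD\widetilde V=HDV+KD^2G\quad\mbox{on }\Sigma.
$$
By \eqref{2.b} and compactness, this matrix is positive definite on $\Sigma$ if $K$ is large.
It follows that the quotient
$$
  |y-y'|^{-2}(y-y')\cdot H(y')\big(\widetilde V(y)-\widetilde V(y')\big)
$$
has a positive lower bound for $y\neq y'$ in some open neighborhood $\NN\subset\R^m$ of
$\Sigma$. Otherwise, there would be a sequence of pairs, converging to a point of
$\Sigma\times\Sigma$, along which the quotient has a nonpositive limit. This contradicts
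\eqref{2.a} if the two limit points differ, and the positivity of $HD\widetilde V$ if
they coincide. We choose $\NN$ so small that $\widetilde V$ is bounded and Lipschitz
continuous, and $H$, $H^{-1}$ are bounded, on $\NN$.

Let $F(y)=\widetilde V(y)-\kappa y$. If $\kappa>0$ and $r_0>0$ are small, there
exists $c>0$ such that
\begin{equation}\label{2.F}
  \big(y-y'+r(F(y)-F(y'))\big)\cdot H(y')\big(F(y)-F(y')\big)\ge c|y-y'|^2
\end{equation}
for all $y,y'\in\NN$ and $r>-r_0$. Indeed, the term containing $r$ is nonnegative for
$r\ge0$ and at least $-Cr_0|y-y'|^2$ otherwise. Letting $y'\to y$ gives
\begin{equation}\label{2.DF}
  (\xi+rDF(y)\xi)\cdot H(y)DF(y)\xi\ge c|\xi|^2\quad\mbox{for all }\xi\in\R^m.
\end{equation}

{\em Step 2: Extension along straight lines.}
By \eqref{2.F} and \eqref{2.DF}, the map
$$
  X(y,r)=(y+rF(y),r),\quad(y,r)\in\NN\times(-r_0,\infty),
$$
is injective with invertible derivative. So it is a diffeomorphism onto an open subset
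of $\R^{m+1}$. Choose $\chi\in C_c^\infty(\NN;[0,1])$ with $\chi=1$ in an open
neighborhood $\NN'$ of $\Sigma$. Choose $\varphi\in C_c^\infty((-r_0,\infty);[0,1])$ with
$\varphi(0)=1$ and $\varphi'\ge-\kappa/2$. We define
$$
  f(X(y,r))=\chi(y)\varphi(r),\qquad N_0(X(y,r))=\chi(y)\varphi(r)\,(F(y),1),
$$
and extend $\varphi$, $f$, and $N_0$ by zero. Then (i) holds with $\UU=\M\cap\NN'$.

To prove (ii), consider a point $X(y,r)$, and set $e=(F(y),1)=\pa_rX$ and
$E=DF(I+rDF)^{-1}$. Differentiating with respect to $r$ and $y$, we find that
$$
  DN_0\,e=\chi\varphi'e,\qquad DN_0\,(\xi,0)\in(\chi\varphi E\xi,0)+\R e
  \quad\mbox{for }\xi\in\R^m.
$$
The eigenvalues of $DN_0$ are therefore $\chi\varphi'\ge-\kappa/2$ and those of
$\chi\varphi E$. By \eqref{2.DF}, $\xi\cdot HE\xi\ge0$ for all $\xi$, so the latter
have nonnegative real part. Outside the range of $X$, we have $DN_0=0$.

{\em Step 3: Monotonicity.}
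Let $\bar u=(y',0)$ with $y'\in\UU$, and let $u=(z,r)\in\R^{m+1}$. Write $H=H(y')$,
$v=u-\bar u$, and $g=\Phi_0(u)-\Phi_0(\bar u)$. The linear map $\Pi(z,r)=z-rF(y')$
annihilates $N_0(\bar u)$. If $u=X(y,r)$, then
$$
  \Pi v=y-y'+r(F(y)-F(y')),\qquad\Pi N_0(u)=f(u)(F(y)-F(y')).
$$
Otherwise, $N_0(u)=0$. In both cases, \eqref{2.F} yields
\begin{equation}\label{2.Pi}
  \Pi v\cdot H\Pi g\ge\kappa\,\Pi v\cdot H\Pi v.
\end{equation}
Next, $u=(y'+rF(y'),r)+(\Pi v,0)$, and $f(y'+rF(y'),r)=\varphi(r)$ for all $r\in\R$.
Since $f$ is Lipschitz continuous, $|f(u)-\varphi(r)|\le C|\Pi v|$. Moreover,
$r(\varphi(r)-1)\ge-\kappa r^2/2$. Thus,
\begin{equation}\label{2.r}
  v_{m+1}g_{m+1}=r(\kappa r+f(u)-1)\ge\frac\kappa2r^2-C|r||\Pi v|
  \ge\frac\kappa4r^2-C|\Pi v|^2.
\end{equation}
We add a large multiple of \eqref{2.Pi} to \eqref{2.r} and use
$|v|^2\le C(|\Pi v|^2+r^2)$. This shows (iii) for the matrix $\widehat H$ of the bilinear
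form $K_1\Pi v\cdot H\Pi g+K_2v_{m+1}g_{m+1}$, with constants $K_1,K_2>0$ independent of $y'$.
\end{proof}


\section{A cascade of Fourier modes}\label{sec.casc}

In this section, $x\in\R$. Functions of $x$ are regarded as functions on $\Omega$
by setting $x=x_1$.

\begin{proposition}[Basic system]\label{prop}
There exist $N\in C_c^\infty(\R^{13};\R^{13})$, $T_*>0$, and a bounded function
$\bar z\in C^\infty(\R\times[0,T_*);\R^{13})$, even and $2\pi$-periodic in $x$, which solves
\begin{equation}\label{3.z}
  \pa_tz=\Delta(z+N(z)),
\end{equation}
such that the following statements hold.
\begin{enumerate}[\rm (i)]
\item For all $z\in\R^{13}$, the eigenvalues of $I+DN(z)$ have real part at least $1/2$.
\item Every distributional solution to \eqref{3.z} on $(0,T)$ with initial datum
$\bar z(0)$ equals $\bar z$ for $t<\min\{T,T_*\}$.
\item $\int_0^{T_*}\int_0^\pi|\pa_x\bar z|\,dxdt=\infty$.
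\item There exist $\widehat c\in C_c^\infty(\R^{13})$ and
$\Theta\in C_c^\infty(\R^{13};\R^{13})$ with
$$
  \widehat c(\bar z)=\cos x,\qquad\Theta(\bar z)\cdot\pa_x\bar z=\frac{\sin x}{T_*-t}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: The manifold of states.}
Let $\M$ be the quotient of $\{(c,\eps,a,b,\sigma)\in\R^5:|\eps|<1/2\}$ by the group generated
by the diffeomorphism
$$
  (c,\eps,a,b,\sigma)\mapsto(c,\eps,b,2cb-a,\sigma-1).
$$
This is a smooth manifold, and restricting $\sigma$ to an open interval of length one
gives a chart. We use two charts, indexed by $\theta\in\{0,\frac12\}$, in which
$s=\sigma-\theta$ lies in $(-\frac12,\frac12)$. Every point satisfies $|s|\le\frac14$
in one of them. For $x\in\R$ and $0<\eps<1/2$, let
$$
  y(x,\eps)=\big[\cos x,\ \eps,\ \cos(jx),\ \cos((j+1)x),\ \eps^{-1}-j\big]\in\M.
$$
By \eqref{1.cheb}, this class does not depend on $j\in{\mathbb Z}$. As $\eps\to0$,
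$y(x,\eps)$ approaches, uniformly in $x$, the compact set
$$
  \Sigma=\big\{[\cos x,0,\cos\alpha,\cos(\alpha+x),\sigma]:x,\alpha,\sigma\in\R\big\}.
$$

{\em Step 2: The functions $Z$ and $V$.}
Choose $\beta,\gamma\in C_c^\infty(-\frac12,\frac12)$ and $B\in C_c^\infty(-\frac13,\frac13)$
such that
\begin{align*}
  &\beta(s)=e^{-s}\mbox{ for }|s|\le\tfrac25,\qquad
  0\le\gamma\le1,\quad\{\gamma=1\}=[-\tfrac13,\tfrac13], \\
  &0\le B\le B_0:=1+5\max|\gamma'|,\qquad B(s)=B_0\mbox{ for }|s|\le\tfrac14.
\end{align*}
The maps $Z,V:\M\to\R^{12}$ have the two components
$$
  Z_1=e^\eps c,\quad V_1=Z_1,\qquad Z_2=e^\eps(2c^2-1),\quad V_2=\tfrac14Z_2,
$$
and five further components for each chart $\theta$:
\begin{align*}
  Z_3^\theta&=\beta(s)a, & V_3^\theta&=-\mu^2\beta'(s)a, \\
  Z_4^\theta&=\beta(s)(2a^2-1), & V_4^\theta&=-\tfrac14\mu^2\beta'(s)(2a^2-1), \\
  Z_5^\theta&=\beta(s)b, & V_5^\theta&=-\widetilde\mu^2\beta'(s)b, \\
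  Z_6^\theta&=\gamma(s)a, & V_6^\theta&=-\mu^2\gamma'(s)a, \\
  Z_7^\theta&=\gamma(s)(2a^2-1), & V_7^\theta&=-\tfrac14\mu^2\gamma'(s)(2a^2-1)-B(s).
\end{align*}
Here, $\mu=(1-\eps\sigma)^{-1}$ and $\widetilde\mu=(1+\eps-\eps\sigma)^{-1}$, and the functions
are extended by zero outside the chart. At $y(x,\eps)$, we have $\mu=1/(\eps j)$,
$\widetilde\mu=1/(\eps(j+1))$, $2a^2-1=\cos(2jx)$, and $\pa_\eps s=-\eps^{-2}$.
Checking each component, we infer that
\begin{equation}\label{3.lin}
  -\pa_\eps Z(y(x,\eps))=\pa_x^2V(y(x,\eps)).
\end{equation}

{\em Step 3: Monotonicity for nearby phases.}
Fix $y_0\in\Sigma$ and a chart in which $|s_0|\le\frac14$. We omit the index $\theta$ and
write $\delta Z=Z(y)-Z(y_0)$, $\delta V=V(y)-V(y_0)$. Let $W=\{|s|\le\frac25\}$,
$Z'=(Z_1,Z_2)$, and $Z''=(Z_3,Z_4,Z_5)$.

If $(X,Y)=\lambda(c,2c^2-1)$ with $\lambda>0$, then
$\lambda=\frac12(\sqrt{Y^2+8X^2}-Y)$ and $c=X/\lambda$. Thus, $(c,\eps)$ is a smooth function
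of $Z'$ and, on $W$, $(a,b,s)$ is a smooth function of $Z''$. Consequently,
\begin{align*}
  &|\delta Z|+|\delta V|\le C(|\delta Z'|+|\delta Z''|)\quad\mbox{on }\Sigma\cap W, \\
  &|d\eps(\xi)|\le C|dZ'(\xi)|,\quad|\xi|\le C(|dZ'(\xi)|+|dZ''(\xi)|)
  \quad\mbox{for }\xi\in T_{y_0}\M,
\end{align*}
and $(\delta Z',\delta Z'')\neq0$ on $W\setminus\{y_0\}$.

On $\Sigma\cap W$, we have $V_i=\kappa_iZ_i$ for $i=1,\ldots,5$, with
$\kappa_i\in\{1,\frac14\}$. At $y_0$, the difference $dV_i-\kappa_idZ_i$ vanishes for $i=1,2$
and is a multiple of $d\eps$ for $i=3,4,5$. Let $P'$ and $P''$ be the orthogonal projections
of $\R^{12}$ onto the coordinates of $Z'$ and $Z''$. For large $K_1$, the matrix
$H_1=K_1P'+P''$ satisfies
\begin{align*}
  \delta Z\cdot H_1\delta V&\ge\tfrac18(|\delta Z'|^2+|\delta Z''|^2)
  \quad\mbox{on }\Sigma\cap W, \\
  dZ\cdot H_1dV&\ge\tfrac18(|dZ'|^2+|dZ''|^2)\quad\mbox{on }T_{y_0}\M.
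\end{align*}
Hence, for large $K_2$, the matrix $H_2=I+K_2H_1\in S_{12}^+$ fulfills \eqref{2.b},
and it fulfills \eqref{2.a} on $\Sigma\cap W$.

{\em Step 4: Monotonicity for all phases.}
Let $a_0$ be the $a$-coordinate of $y_0$. Define $\ell\in\R^{12}$ by
$\ell\cdot Z=4a_0Z_6-Z_7$. Then
$$
  \ell\cdot Z=\gamma(s)\big(1+2a_0^2-2(a-a_0)^2\big).
$$
Therefore, $\ell\cdot dZ=0$ at $y_0$, and
$\ell\cdot\delta Z\le(\gamma(s)-1)(1+2a_0^2)\le0$ on $\M$. On $\Sigma$, we have
$|a|,|a_0|\le1$ and
$$
  \ell\cdot\delta V=B(s)-B_0-\gamma'(s)\big(4a_0a-\tfrac14(2a^2-1)\big).
$$
These formulas remain valid outside the chart if $\gamma$, $\gamma'$, and $B$ are read
as zero. Where $|s|\le\frac13$, we have $\gamma'=0$ and hence $\ell\cdot\delta V\le0$.
At all other points of $\Sigma$, we have $\gamma<1$ and $B=0$, so
$\ell\cdot\delta Z<0$ and $\ell\cdot\delta V\le-1$.

Thus, $(\ell\cdot\delta Z)(\ell\cdot\delta V)$ is nonnegative on $\Sigma$ and has a positive
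minimum on the closure of $\Sigma\setminus W$. For large $K_3$, the matrix
$H=H_2+K_3\,\ell\otimes\ell$ satisfies \eqref{2.a} and \eqref{2.b}.

{\em Step 5: Conclusion.}
Apply Lemma \ref{lem.ext}, and choose $0<\eps_0<1/2$ such that the points $y(x,\eps)$
with $0<\eps\le\eps_0$ lie in a compact subset of $\UU$. Set
$$
  N=\frac{N_0}\kappa,\qquad T_*=\kappa\eps_0,\qquad\eps(t)=\frac{T_*-t}\kappa,\qquad
  \bar z(x,t)=\big(Z(y(x,\eps(t))),0\big).
$$
By \eqref{3.lin} and Lemma \ref{lem.ext}, $\bar z$ solves \eqref{3.z}, and (i) holds.
Lemma \ref{lem.uni}, applied with the matrix $\kappa\widehat H(y(x,\eps(t)))$ on compact
subintervals of $[0,T_*)$, gives (ii).

At every time, some component of $\bar z$ equals $e^{-s}\cos(jx)$ with $|s|\le\frac14$ and
$j\ge\eps^{-1}-1$. Its derivative has $L^1(0,\pi)$ norm $2je^{-s}\ge\kappa/(T_*-t)-1$.
This shows (iii).

Finally, in each chart, the one-form $\mu b\,da-\widetilde\mu a\,db$ takes on the vector
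$\pa_xy(x,\eps)$ the value
$$
  \eps^{-1}\big(\cos(jx)\sin((j+1)x)-\cos((j+1)x)\sin(jx)\big)=\eps^{-1}\sin x.
$$
We combine the two forms by a partition of unity and divide by $\kappa$. Since $(Z,0)$
embeds $\UU$, this form and the function $c$ extend from a neighborhood of the closure of
the range of $\bar z$ to $\R^{13}$, smoothly and with compact support. This proves (iv).
\end{proof}


\section{Proof of Theorem \ref{thm.gen}}\label{sec.thm1}

We use the large gradient of $\bar z$ to drive a macroscopic oscillation of four
further species. It suffices to treat $n=17$, since decoupled heat equations
can be appended.

{\em Step 1: The system.}
Write $u=(z,\zeta)$ with $z\in\R^{13}$ and $\zeta=(\zeta_1,\zeta_2)\in\C^2\cong\R^4$. Let
$\omega\in C_c^\infty(\C^2)$ equal one for $|\zeta_1|,|\zeta_2|\le1$. With the functions of
Proposition \ref{prop}, set $\Gamma=-D\widehat c$ and
$E(u)=\omega(\zeta)(2\widehat c(z)\zeta_1-\zeta_2)$. Consider
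\begin{align*}
  \pa_tz&=\diver\big((I+DN(z))\na z\big), \\
  \pa_t\zeta_1&=\diver\Big(\na\zeta_1+E(u)\sum_{k=1}^{13}
  (\mathrm i\Theta_k(z)+\Gamma_k(z))\na z_k\Big), \\
  \pa_t\zeta_2&=\diver\Big(\na\zeta_2+E(u)\widehat c(z)\sum_{k=1}^{13}
  (\mathrm i\Theta_k(z)+4\Gamma_k(z))\na z_k\Big).
\end{align*}
The diffusion matrix is smooth, bounded, and block triangular, with diagonal blocks
$I+DN(z)$ and $I$. This gives (i).

{\em Step 2: The solution.}
Let $\vartheta(t)=-\log(T_*-t)$ and
$$
  \bar\zeta_1=e^{\mathrm i\vartheta}\cos x_1,\qquad
  \bar\zeta_2=e^{\mathrm i\vartheta}\cos(2x_1),\qquad\bar u=(\bar z,\bar\zeta).
$$
Then $E(\bar u)=e^{\mathrm i\vartheta}$ and $\Gamma(\bar z)\cdot\pa_x\bar z=\sin x_1$.
By Proposition \ref{prop} (iv), the vector fields under the divergence in the last two
equations point in the $x_1$-direction and equal
$$
  \mathrm i\vartheta'e^{\mathrm i\vartheta}\sin x_1\quad\mbox{and}\quad
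  \tfrac12\mathrm i\vartheta'e^{\mathrm i\vartheta}\sin(2x_1).
$$
Hence, $\bar u$ is a bounded smooth solution satisfying the no-flux conditions.
Since $\vartheta(t)\to\infty$, the function $\bar\zeta_1(t)$ has no distributional limit as
$t\to T_*$. This shows (iv).

{\em Step 3: Uniqueness.}
Let $(z,\zeta)$ be a weak solution with initial datum $\bar u(0)$. By the chain rule,
$z$ is a distributional solution to \eqref{3.z}, so $z=\bar z$ for $t<\min\{T,T_*\}$.
On every interval $(0,T')$ with $T'<\min\{T,T_*\}$, the difference $v=\zeta-\bar\zeta$ solves
$$
  \pa_tv=\diver(\na v+f),\quad v(0)=0,\quad\mbox{where }|f|\le C\min\{1,|v|\},
$$
with no-flux conditions, because $E$ is bounded and Lipschitz continuous. For this
bounded $f$, the linear problem has a solution in $L^2(0,T';H^1(\Omega))$. It has the same
Fourier coefficients as $v$ and therefore equals $v$. The energy estimate gives
$$
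  \|v(t)\|_{L^2}^2\le\int_0^t\|f\|_{L^2}^2dt'\le C\int_0^t\|v\|_{L^2}^2dt',
$$
and so $v=0$. If $T\ge T_*$, the identity $z=\bar z$ and Proposition \ref{prop} (iii)
contradict $z\in L^1(0,T;W^{1,1}(\Omega))$. This proves (iii).

{\em Step 4: The invariant cube.}
There exists $R>\sup|\bar u|$ such that the $i$th row of the diffusion matrix is the
$i$th unit vector whenever $|u_i|\ge R$. We replace each $u_i$ by $\frac12+u_i/(4R)$.
This preserves (i), (iii), and (iv), and $\bar u$ now has values in $[\frac14,\frac34]^n$.
For a weak solution in $L^2(0,T;H^1(\Omega))$, we have
$\pa_tu\in L^2(0,T;H^1(\Omega)')$. So we may test the $i$th equation with $w=(u_i-1)^+$
or $w=\min\{u_i,0\}$, which yields
$\frac12\frac{d}{dt}\|w\|_{L^2}^2=-\|\na w\|_{L^2}^2\le0$. This shows (ii).
\qed


\section{Proof of Theorem \ref{thm.lat}}\label{sec.thm2}

{\em Step 1: The rates.}
Since $n\ge14$, there is a linear isometry $L$ from $\R^{13}$ into the hyperplane
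$Y=\{\xi\in\R^n:\sum_i\xi_i=0\}$. For $\lambda>0$, we write every $u\in\R^n$ as
$$
  u=u^*+\lambda(Lz+z'),\qquad z\in\R^{13},\quad z'\in(L\R^{13})^\perp.
$$
Let $\omega$ be a smooth function of $z'$ with compact support, $0\le\omega\le1$, and
$\omega(0)=1$. With $N$ from Proposition \ref{prop}, define
$$
  R(u)=\lambda\omega(z')LN(z),\qquad\eta_i(u)=R_i(u)/u_i.
$$
The function $R$ is of order $\lambda$ and supported in a ball around $u^*$ with radius of
order $\lambda$, while $DR$ is bounded independently of $\lambda$. Thus, the functions
$\eta_i$ satisfy the stated bounds if $\lambda$ is small.

{\em Step 2: Parabolicity.}
We abbreviate $P=P(\rho)$, $q=q(1-\rho)$, and likewise $P'$, $q'$. Since
$u_ip_i=P(u_i+R_i)$, the diffusion matrix of \eqref{1.lat} is
$$
  A(u)=Pq\,(I+DR(u))+(P'q+Pq')\,(u+R(u))\otimes(1,\ldots,1).
$$
As $R$ has values in $L\R^{13}\subset Y$, both subspaces are invariant under $A(u)$.
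On $L\R^{13}$, the matrix acts as $Pq(I+\omega DN(z))$. On $Y/L\R^{13}$, it acts as $Pq$.
On $\R^n/Y$, it acts as multiplication by
$$
  m(\rho)=Pq+\rho(P'q+Pq')\ge Pq.
$$
The eigenvalues of $\omega DN$ have real part at least $-\frac12$, so (i) follows.

{\em Step 3: Nonexistence.}
Let $k=P(\rho^*)q(1-\rho^*)>0$. For small $\lambda$, the function
$\bar u(x,t)=u^*+\lambda L\bar z(x_1,kt)$ has values in a compact subset of $D$. It is a
smooth solution to \eqref{1.lat} for $t<T_*/k$, with $T_*$ from Proposition \ref{prop}.
Suppose that $u$ is a weak solution on $(0,T_*/k)$ with values in $\overline D$ and
$u^0=\bar u(0)$.

Adding the equations, we see that $\rho$ is a distributional solution to
$\pa_t\rho=\Delta M(\rho)$, $\rho(0)=\rho^*$, where $M(\rho)=\int_0^\rho m(r)dr$ is strictly
increasing. Conservation of mass and Lemma \ref{lem.dual} with $b=\rho^*$ give
$$
  \int_0^t\int_\Omega(\rho-\rho^*)(M(\rho)-M(\rho^*))dxdt'\le0.
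$$
Therefore, $\rho=\rho^*$, and \eqref{1.lat} reduces to $\pa_tu=k\Delta(u+R(u))$. The component
$z'$ solves a heat equation with zero initial datum, so its Fourier coefficients vanish.
Consequently, $\pa_tz=k\Delta(z+N(z))$, and Proposition \ref{prop} (ii) shows that $u=\bar u$.
By Proposition \ref{prop} (iii), $\na u$ is not integrable. This contradiction proves (ii),
with the final time $T_*/k$.
\qed


\section{Proof of Theorem \ref{thm.two}}\label{sec.thm3}

No uniqueness is available here. We show instead that a solution can suppress an unstable
mode of amplitude $a$ only by spending an amount of order $a$ of the integral
$\int|\na u^s|^2dxdt$, where $u^s=(u_1^s,u_2^s)$. A continuous initial datum can contain
modes whose amplitudes are not summable. Let $\Phi_i(u)=u_ip_i(u)$ and $A=D\Phi$.

{\em Step 1: An unstable state.}
With $X=u_1^s$ and $Y=u_2^s$,
$$
  \det A=\big(\alpha_{10}+(s+1)\alpha_{11}X+\alpha_{12}Y\big)
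  \big(\alpha_{20}+\alpha_{21}X+(s+1)\alpha_{22}Y\big)-s^2\alpha_{12}\alpha_{21}XY.
$$
Set $\sigma_1=\sqrt{\alpha_{11}\alpha_{22}}$ and $\sigma_2=\sqrt{\alpha_{12}\alpha_{21}}$.
On the ray $\alpha_{11}\alpha_{21}X^2=\alpha_{12}\alpha_{22}Y^2$, the quadratic part of
this polynomial is
$$
  (s+1)(\sigma_1+\sigma_2)\big((s+1)\sigma_1-(s-1)\sigma_2\big)XY<0.
$$
Thus, $\det A(u^*)<0$ for some $u^*\in(0,\infty)^2$, and $A(u^*)$ has a simple negative
eigenvalue. Hence, there exist a closed ball ${\mathcal K}\subset(0,\infty)^2$ with center $u^*$
and radius $\eta>0$, a unit vector $e$, a number $\lambda_*>0$, and smooth functions $\lambda$,
$\ell$ on ${\mathcal K}$ such that
$$
  A(b)^\top\ell(b)=-\lambda(b)\ell(b),\qquad\lambda(b)\ge2\lambda_*,\qquad\ell(b)\cdot e=1.
$$
For $b\in{\mathcal K}$ and $u\in[0,\infty)^2$, set $v=u-b$ and $Q(v)=|v|^2+|v|^{s+1}$. Then
\begin{equation}\label{6.Q}
\begin{aligned}
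  &|\Phi(u)-\Phi(b)-A(b)v|\le CQ(v), \\
  &{-v}\cdot(\Phi(u)-\Phi(b))\le CQ(v),\qquad Q(v)\le Cv\cdot(u^s-b^s).
\end{aligned}
\end{equation}
The first inequality follows from Taylor's formula and the growth of $\Phi$. The second one
follows from $\Phi_i(u)-\Phi_i(b)=p_i(u)v_i+b_i(p_i(u)-p_i(b))$, and the third one from
$v_i(u_i^s-b_i^s)\ge\max\{u_i,b_i\}^{s-1}v_i^2$.

{\em Step 2: The initial datum.}
We define even trigonometric polynomials
$$
  g_0=0,\qquad g_k=g_{k-1}+h_k\cos(M_kx),\quad k\ge1.
$$
Once $h_k$ is known, the integer $M_k$ is chosen such that (with $M_0=1$)
\begin{equation}\label{6.M}
  M_k\ge2\deg h_k,\qquad M_k\ge4M_{k-1},\qquad M_k\ge2^kK_k,
\end{equation}
where $K_k=(1+\|g_{k-1}\|_{C^2})^2$.
The indices $k$ are grouped into consecutive blocks of length $4^m$, $m=1,2,\ldots$
Within the $m$th block, we start from $G_0=0$. If $k$ is the $(l+1)$th index of this block,
we set
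$$
  a_k=\eta2^{-2m-1},\qquad h_k=a_k(1-G_l^2),\qquad G_{l+1}=G_l+2^{-m-1}(1-G_l^2)\cos(M_kx).
$$
By induction, $|G_l|\le1$. The partial sums within the block equal $\eta2^{-m}G_l$.
Therefore, $|g_k|\le\eta$, and $(g_k)$ converges uniformly to a continuous function $g$.

By \eqref{6.M}, $G_{l+1}-G_l$ is orthogonal to $G_l$. So the mean of $G_l^2$ is at most
$l4^{-m-1}\le\frac14$. We conclude that
\begin{equation}\label{6.a}
  0\le h_k\le a_k,\qquad\frac1\pi\int_0^\pi h_kdx\ge\frac{a_k}2,\qquad
  \sum_ka_k=\infty,\qquad\sum_ka_k^2<\infty.
\end{equation}
Let $u^0(x)=u^*+g(x_1)e$, and suppose that $u$ is a solution as in the theorem. Set
$$
  I(t)=\int_0^{\min\{t,T\}}\|\na u^s\|_{L^2(\Omega)}dt'.
$$
From now on, $C$ may depend on $T$ but not on $k$.

{\em Step 3: Distance to the coarse part of the datum.}
Fix $k$, and write $M=M_k$, $K=K_k$, $b=u^*+g_{k-1}(x_1)e$, $v=u-b$, and
${\mathcal Q}(t)=\int_\Omega Q(v(t))dx$. The frequencies of $h_j\cos(M_jx)$ lie in
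$[M_j/2,3M_j/2]$, and $(a_j)$ is nonincreasing. Thus, $v$ has mean zero and, with the norm
defined in the appendix,
\begin{equation}\label{6.v0}
  \|v(0)\|_{-1}\le\frac{Ca_k}M,\qquad
  \int_\Omega(g-g_{k-1})\cos(Mx_1)dx=\frac12\int_\Omega h_kdx\ge\frac{|\Omega|}4a_k.
\end{equation}
By the last inequality in \eqref{6.Q},
\begin{equation}\label{6.int}
  {\mathcal Q}\le C\|v\|_{-1}\|\na(u^s-b^s)\|_{L^2}\le C\|v\|_{-1}(I'+K).
\end{equation}
We apply Lemma \ref{lem.dual} to both components. Using \eqref{6.Q}, \eqref{6.int}, and
$|\int_\Omega v\cdot\Phi(b)dx|\le CK\|v\|_{-1}$, we obtain
$$
  \|v(t)\|_{-1}^2\le\frac{Ca_k^2}{M^2}+C\int_0^t\|v\|_{-1}(I'+K)dt'.
$$
The square root of the right-hand side has a derivative bounded by $C(I'+K)$. Hence,
$\|v(t)\|_{-1}\le CJ(t)$, where $J(t)=a_k/M+I(t)+Kt$. Now \eqref{6.int} gives
${\mathcal Q}\le CJJ'$, and so $\int_0^t{\mathcal Q}dt'\le CJ(t)^2$. By Fubini's theorem,
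\begin{equation}\label{6.est}
  M^2\int_0^Te^{-\lambda_*M^2t}{\mathcal Q}\,dt
  \le CM^4\int_0^\infty e^{-\lambda_*M^2t}J^2dt\le C\Big(a_k^2+E_k+\frac{K^2}{M^2}\Big),
\end{equation}
where
$$
  E_k=M_k^4\int_0^\infty e^{-\lambda_*M_k^2t}I(t)^2dt.
$$
Since $M_k\ge4M_{k-1}$, we have $\sum_kM_k^4e^{-\lambda_*M_k^2t}\le Ct^{-2}$. Hardy's inequality
then shows that
\begin{equation}\label{6.E}
  \sum_kE_k\le C\int_0^\infty\frac{I(t)^2}{t^2}dt
  \le C\int_{\Omega_T}|\na u^s|^2dxdt<\infty.
\end{equation}

{\em Step 4: Testing with the unstable mode.}
Let $\psi\in C^\infty([0,T])$ vanish near $T$, with $\psi(0)=1$. The function
$$
  \phi(x,t)=\psi(t)e^{-\lambda(b)M^2t}\cos(Mx_1)\,\ell(b)
$$
is even and $2\pi$-periodic in $x_1$, so it is admissible in \eqref{1.dist}. The terms of
order $M^2$ in $\pa_t\phi+A(b)^\top\Delta\phi$ cancel. Since $\lambda\ge2\lambda_*$ and $K\le M$,
$$
  |\pa_t\phi+A(b)^\top\Delta\phi|\le CKMe^{-\lambda_*M^2t},\qquad
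  M^2|\phi|+|\Delta\phi|\le CM^2e^{-\lambda_*M^2t}.
$$
Equation \eqref{1.dist} can be rearranged as
\begin{align*}
  -\int_\Omega v(0)\cdot\phi(0)dx
  &=\int_{\Omega_T}v\cdot\big(\pa_t\phi+A(b)^\top\Delta\phi\big)dxdt
  +\int_{\Omega_T}\Delta\Phi(b)\cdot\phi\,dxdt \\
  &\phantom{xx}{}+\int_{\Omega_T}\big(\Phi(u)-\Phi(b)-A(b)v\big)\cdot\Delta\phi\,dxdt.
\end{align*}
By $\ell\cdot e=1$ and \eqref{6.v0}, the left-hand side has modulus at least $|\Omega|a_k/4$.
On the right-hand side, we use $|v|\le1+Q(v)$, $|\Delta\Phi(b)|\le CK$, and \eqref{6.Q}.
Together with \eqref{6.est} and \eqref{6.M}, this yields
$$
  a_k\le\frac{CK}M+CM^2\int_0^Te^{-\lambda_*M^2t}{\mathcal Q}\,dt\le C\big(2^{-k}+a_k^2+E_k\big).
$$
By \eqref{6.a} and \eqref{6.E}, the right-hand side is summable over $k$, while the
left-hand side is not. This contradiction ends the proof.
\qed


\section{Further results and open problems}\label{sec.open}

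\begin{enumerate}[(i)]
\item {\em Local and global entropies:}
By Lyapunov's theorem, every state $u\in D$ of the systems in Theorem \ref{thm.lat}
has a neighborhood on which a quadratic entropy exists. But there is no $h\in C^2(D)$ such that
$D^2hA$ is positive definite on all of $D$, since this would give
$\na\bar u\in L^2(\Omega_{T_*})$. The obstruction is therefore global in the state space.

\item {\em Distributional solutions:}
Theorems \ref{thm.lat} and \ref{thm.two} do not exclude solutions without any gradient
regularity. Indeed, $\bar z(t)$ converges weakly to a smooth function as $t\to T_*$, and
\eqref{3.z} can be restarted from this limit. The result is a distributional solution,
but it is not a weak solution, and it has no strong $L^1$ limit as $t\nearrow T_*$.
In Theorem \ref{thm.gen}, even the weak limit does not exist.

\item {\em Linear transition rates:}
It remains open whether $\pa_tu_i=\Delta(u_i(\alpha_{i0}+\sum_j\alpha_{ij}u_j))$ has global
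weak solutions for all $n\ge3$ and all positive coefficients. Theorem \ref{thm.lat} shows that
a proof would have to use more than the parabolicity of the system and the positivity
and monotonicity of the rates.

\item {\em Number of species and stability:}
We did not try to minimize the numbers $14$ and $17$. We also do not know whether weak
solutions to a parabolic system can fail to exist for an open set of smooth initial data.
\end{enumerate}


\begin{appendix}
\section{An $H^{-1}$ inequality}

For $f\in L^1(\Omega)$ with mean zero, let
$\|f\|_{-1}^2=\sum_{\lambda_k>0}|f_k|^2/\lambda_k$. The following lemma is a form of the
duality estimate of \cite{PiSc97}. We include the proof because the functions are only
assumed to be integrable.

\begin{lemma}\label{lem.dual}
Let $u,w\in L^1(\Omega_T)$ be nonnegative and satisfy $\pa_tu=\Delta w$, $u(0)=u^0$, in the sense
of \eqref{1.dist}. Suppose that $u^0,b\in C^0(\overline\Omega)$ have the same mean. Then, for
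almost every $t\in(0,T)$, $uw\in L^1(\Omega_t)$ and
$$
  \|u(t)-b\|_{-1}^2+2\int_{\Omega_t}(u-b)w\,dxdt'\le\|u^0-b\|_{-1}^2.
$$
\end{lemma}

\begin{proof}
The Fourier coefficients satisfy $u_k'=-\lambda_kw_k$. In particular, $u(t)-b$ has mean zero.
We multiply by $2e^{-2h\lambda_k}(u_k-b_k)/\lambda_k$ with $h>0$, integrate in time, and sum over
$\lambda_k>0$. With the Neumann heat semigroup $S_h$, this gives
$$
  \|S_h(u(t)-b)\|_{-1}^2+2\int_{\Omega_t}S_hu\,S_hw\,dxdt'
  =\|S_h(u^0-b)\|_{-1}^2+2\int_{\Omega_t}S_hb\,S_hw\,dxdt'.
$$
As $h\to0$, we have $S_hb\to b$ uniformly and $S_hu\to u$, $S_hw\to w$ in $L^1(\Omega_T)$.
The norms converge monotonically. Since $S_hu\,S_hw\ge0$, Fatou's lemma along a subsequence
finishes the proof.
\end{proof}
\end{appendix}


\begin{thebibliography}{99}

\bibitem{Ama89} H.~Amann. Dynamic theory of quasilinear parabolic systems. III. Global
existence. {\em Math. Z.} 202 (1989), 219-250.

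\bibitem{Ama90} H.~Amann. Dynamic theory of quasilinear parabolic equations. II.
Reaction-diffusion systems. {\em Diff. Integral Eqs.} 3 (1990), 13-75.

\bibitem{BMM21} V.~Bansaye, A.~Moussa, and F.~Mu\~noz-Hern\'andez. Stability of a
cross-diffusion system and approximation by repulsive random walks: a duality approach.
arXiv:2109.07146.

\bibitem{ChJu04} L.~Chen and A.~J\"ungel. Analysis of a multidimensional parabolic population
model with strong cross-diffusion. {\em SIAM J. Math. Anal.} 36 (2004), 301-322.

\bibitem{CDJ18} X.~Chen, E.~Daus, and A.~J\"ungel. Global existence analysis of cross-diffusion
population systems for multiple species. {\em Arch. Ration. Mech. Anal.} 227 (2018), 715-747.

\bibitem{CJW23} X.~Chen, A.~J\"ungel, and L.~Wang. The Shigesada-Kawasaki-Teramoto
cross-diffusion system beyond detailed balance. arXiv:2207.09876.

\bibitem{DLMT15} L.~Desvillettes, T.~Lepoutre, A.~Moussa, and A.~Trescases. On the entropic
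structure of reaction-cross diffusion systems. {\em Commun. Partial Diff. Eqs.} 40 (2015),
1705-1747.

\bibitem{DuHu26} B.~Du and P.~Huang. A triangle condition for the Shigesada-Kawasaki-Teramoto
cross-diffusion system. arXiv:2612.03392.

\bibitem{Hol83} K.~H\"ollig. Existence of infinitely many solutions for a forward backward heat
equation. {\em Trans. Amer. Math. Soc.} 278 (1983), 299-316.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy principle for cross-diffusion systems.
Preprint, 2014; our references follow the numbering of this version. Published as:
The boundedness-by-entropy method for cross-diffusion systems. {\em Nonlinearity} 28 (2015),
1963-2001.

\bibitem{JRX26} A.~J\"ungel, C.~Reisch, and S.~Xhahysa. Multiphase cross-diffusion models for
tissue structures: modeling, analysis, numerics. arXiv:2604.01827.

\bibitem{LeMo17} T.~Lepoutre and A.~Moussa. Entropic structure and duality for multiple species
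cross-diffusion systems. {\em Nonlinear Anal.} 159 (2017), 298-315.

\bibitem{Mil74} K.~Miller. Nonunique continuation for uniformly parabolic and elliptic equations
in self-adjoint divergence form with H\"older continuous coefficients.
{\em Arch. Ration. Mech. Anal.} 54 (1974), 105-117.

\bibitem{Min62} G.~Minty. Monotone (nonlinear) operators in Hilbert space.
{\em Duke Math. J.} 29 (1962), 341-346.

\bibitem{Moo17} C.~Mooney. Finite time blowup for parabolic systems in two dimensions.
{\em Arch. Ration. Mech. Anal.} 223 (2017), 1039-1055.

\bibitem{MRS05} S.~M\"uller, M.~Rieger, and V.~\v{S}ver\'ak. Parabolic systems with nowhere smooth
solutions. {\em Arch. Ration. Mech. Anal.} 177 (2005), 1-20.

\bibitem{PiSc97} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation
of mass. {\em SIAM J. Math. Anal.} 28 (1997), 259-269.

\bibitem{Pli63} A.~Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order
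differential equation. {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 11 (1963),
95-100.

\bibitem{StJo95} J.~Star\'a and O.~John. Some (new) counterexamples of parabolic systems.
{\em Comment. Math. Univ. Carolin.} 36 (1995), 503-510.

\end{thebibliography}

\end{document}
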